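\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{\bf Definition}
\newtheorem{example}{\sc Example}
\newtheorem{remark}{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Strong solutions and measurable memory]{Strong solutions of SDEs whose drift is a measurable function of the past}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Zvonkin--Veretennikov theorem to equations with point or distributed delays, with no continuity in the delayed variables. For a bounded drift it is enough that the past times which the drift reads have an occupation density in $L^2$. With weak $L^2$ in place of $L^2$, there may be no strong solution.
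\end{abstract}

\maketitle

\section{Introduction and results}

\textbf{1.~}We study the stochastic differential equation (SDE) with memory
\begin{equation}
\label{sde}
X_t=x+\int_0^t\big(\beta_s(X)+\gamma_s(X)\big)ds+W_t,\quad 0\le t\le T,
\end{equation}
in $\R^d$, $d\ge1$, where $W$ is a Brownian motion and
\begin{equation}
\label{beta}
\beta_t(\omega)=\int_U b\big(t,u,\omega_t,\omega_{\tau_1(t,u)},\dots,\omega_{\tau_m(t,u)}\big)\,\pi(du).
\end{equation}
Here $(U,\pi)$ is a probability space. The $\R^d$-valued function $b$ and the delayed times $\tau_i(t,u)\in[0,t]$ are jointly measurable, and we put $\tau_0(t,u):=t$. A prescribed history before time $0$ can be absorbed into the dependence of $b$ on $(t,u)$. The second term, which may be zero, is a measurable functional with
$$
|\gamma_t(0)|\le L,\qquad |\gamma_t(\omega)-\gamma_t(\omega')|\le L\sup_{s\le t}|\omega_s-\omega'_s|.
$$

A \textit{solution} is a continuous process $X$, adapted to a filtration in which $W$ is a Brownian motion, such that a.s.\ the integral of $b$ with respect to $dt\,\pi(du)$ converges absolutely, \eqref{sde} holds, and $\int_0^T|\beta_t(X)|^2dt<\infty$. Both integrability conditions are automatic if $b$ is bounded. A solution is \textit{strong} if it is adapted to the completed filtration of $W$.

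\medskip

Without memory, Brownian noise makes continuity of the drift unnecessary. Zvonkin \cite{Z} and Veretennikov \cite{V} proved strong well-posedness for bounded measurable $b(t,X_t)$, and Krylov--R\"ockner \cite{KR} did so for unbounded drifts of subcritical integrability. With memory, Tsirelson \cite{T} found a bounded drift of the form \eqref{beta}, with two piecewise constant delayed times, for which there is no strong solution.

The positive results that we know avoid his example in one of three ways. The first is to assume regularity in the past, as in It\^o--Nisio \cite{IN}. Bachmann \cite{B1} and Huang \cite{H} add a singular function of the present state to a Lipschitz functional of the past; see also \cite{B2}. The second is to keep the delays bounded away from zero, so that the method of steps reduces the equation to one without memory. The third is to change the equation: Ba\~nos--Haferkorn--Proske \cite{BHP} ask whether noise regularizes delay equations, and obtain strong uniqueness for a class of discontinuous drifts by inserting an additional noise into the argument of the drift.

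This leaves open when the given Brownian motion alone regularizes a drift that is merely measurable in the recent past. We answer this in terms of how much weight the drift puts on each past instant.

\begin{definition*}
The drift \eqref{beta} has \textit{square integrable memory} if there is $p>2$ such that, with
$$
\sigma(t,u):=\big(\E|b(t,u,x+W_{\tau_0(t,u)},\dots,x+W_{\tau_m(t,u)})|^p\big)^{1/p},
$$
the measure
\begin{equation}
\label{mu}
\mu(A):=\sum_{i=0}^m\int_0^T\!\!\int_U\sigma(t,u)\one_A(\tau_i(t,u))\,\pi(du)dt,\quad A\subset(0,T],
\end{equation}
has a density $\rho\in L^2(0,T)$.
\end{definition*}

\begin{example}[Delay equations]
\label{ex1}
Let $b$ be bounded. Then it suffices that the image of $dt\,\pi(du)$ under each $\tau_i$ has a density in $L^2$ on $(0,T]$. We call it the occupation density of $\tau_i$. This is a condition on the delays alone. For an increasing absolutely continuous $\tau=\tau(t)$ it reads
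$$
\int_{\{\tau>0\}}\frac{dt}{\tau'(t)}<\infty.
$$
In particular, it holds for the pantograph equation
$$
dX_t=b(t,X_t,X_{\lambda_1t},\dots,X_{\lambda_mt})dt+dW_t,\quad 0<\lambda_i<1.
$$
The delayed times may cross, and need not be monotone or continuous. For instance, $\tau(t)=t\{1/t\}$ (fractional part) has occupation density $O(1+|\log r|)$ on $(0,1]$. In Tsirelson's example $\mu$ has atoms.
\end{example}

\begin{example}[Brownian polymers]
\label{ex2}
The equation of Durrett--Rogers \cite{DR} is
\begin{equation}
\label{polymer}
X_t=W_t+\int_0^t\!\!\int_0^s f(X_s-X_u)\,du\,ds.
\end{equation}
Strong well-posedness is classical for Lipschitz $f$; see \cite[Sect.\,1.1]{MT}. Let $f\in L^p(\R^d)+L^\infty(\R^d)$ with $p>2\vee\frac d2$. Take $\pi$ uniform on $[0,T]$ and $\tau_1=u\wedge t$. Then $\sigma\le C(1+(t-u)^{-d/2p})\one_{u<t}$, so $\rho$ is bounded.

If also $p>d$, then \eqref{polymer} has a solution. Indeed, Minkowski's inequality gives $\E[|\beta_t(W)|^2\mid\mathcal F_s]\le C(1+(t-s)^{-d/p})$ for $s<t$. Khasminskii's lemma then yields Novikov's condition, and Girsanov's theorem applies.
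\end{example}

\begin{example}[No memory]
Let $\beta_t(X)=b(t,X_t)$ with $b\in L^r([0,T],L^p(\R^d))$, $p>2$. Then $\rho(t)\le Ct^{-d/2p}\|b(t)\|_{L^p(\R^d)}$, which is in $L^2$ under the condition $\frac dp+\frac2r<1$ of \cite{KR}.
\end{example}

\bigskip

\textbf{2.~}Our main result is the following.

\begin{theorem}
\label{thm1}
Assume that $\beta$ has square integrable memory. Then pathwise uniqueness holds for \eqref{sde}, and every solution is strong. If, in addition, $b$ is bounded, then a solution exists.
\end{theorem}

Thus the equations of Example \ref{ex1} are strongly well-posed for every bounded Borel $b$, and \eqref{polymer} is strongly well-posed for every $f\in L^p+L^\infty$ with $p>2\vee d$. The space $L^2$ in the definition cannot be replaced by any $L^r$ with $r<2$, or even by weak $L^2$.

\begin{theorem}
\label{thm2}
There exist a Borel function $b:[0,1]\times\R\to[-1,1]$ and a strictly increasing Lipschitz function $\tau$ on $[0,1]$, $0\le\tau(t)\le t$, whose occupation density $\rho_\tau$ satisfies
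$$
\sup_{\lambda>0}\lambda^2\,|\{\rho_\tau>\lambda\}|<\infty,
$$
such that the equation
\begin{equation}
\label{sde_bad}
X_t=\int_0^tb(s,X_{\tau(s)})ds+W_t
\end{equation}
has no strong solution. It has two solutions with the same Brownian motion that differ a.s.\ at time $1$.
\end{theorem}

To prove Theorem \ref{thm1}, we sample the difference of two solutions at $2^J$ points of a short interval. Up to an error of order $\sqrt J2^{-J/2}$, the resulting vector solves a linear equation $y=My$ with a random nilpotent matrix $M$. In a suitable basis, the number of singular values of $M$ that exceed $\frac14$ is, with high probability, at most a small multiple of $J$ (Proposition \ref{prop2}). Hence the norm of $(1-M)^{-1}$ is at most a small power of $2^J$ (Proposition \ref{prop3}), which the error term beats.

Several ingredients have predecessors. Bounds on $\int\nabla b(t,W_t)dt$ that involve no derivative of $b$, and their use with Girsanov's theorem at the cost of a logarithm, are due to Davie \cite{D}; see also Shaposhnikov \cite{S}. Kinzebulatov--Madou \cite{KM} control such gradient terms for Markovian drifts by an $L^2$ energy identity. Proposition \ref{prop1} is an energy estimate for several times at once. It runs along a decomposition of the Brownian covariance into scales, of the kind used in renormalization \cite{BBD}. Proposition \ref{prop3} is a variant of Carleman's resolvent inequality, proved by the classical method of determinants; cf.\ \cite{GK}.

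\begin{remark}
The noise in this paper is additive. Theorem \ref{thm1} does not contain the known results on variable diffusion coefficients or on Markovian drifts of critical size.
\end{remark}

\section{Proof of Theorem \ref{thm1}}

\subsection{Notations}
After a translation, $x=0$. Decreasing $p$, we assume $2<p\le4$, and put $q:=p/2$. We write $\|\cdot\|_{L^p}$ for norms of random variables and $\|\cdot\|_2$, $\langle\cdot,\cdot\rangle$ for the norm and inner product in $L^2(0,\infty)$.

Let $\theta=(t,u)$ and $\omega_\theta:=(\omega_{\tau_0(\theta)},\dots,\omega_{\tau_m(\theta)})$. Put $\nu(d\theta):=\sigma(\theta)\,dt\,\pi(du)$, a finite measure, and replace $b$ by $b/\sigma$ (by $0$ where $\sigma\in\{0,\infty\}$). Then
\begin{equation}
\label{normal}
\|b(\theta,W_\theta)\|_{L^p}\le1,\qquad \int_0^t\beta_s(\omega)ds=\int_{\{\tau_0\le t\}}b(\theta,\omega_\theta)\,d\nu,
\end{equation}
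the latter for Wiener-a.e.\ $\omega$ and all $t$. We call a function of $(\theta,z)$ \textit{smooth} if it and its $z$-derivatives of order at most $3$ are continuous in $z$ and bounded in $(\theta,z)$.

Set $\rho(0):=0$ and
$$
e(\theta):=\sum_{i=0}^m\rho(\tau_i(\theta)),\quad\text{so that}\quad\int e\,d\nu=\|\rho\|_2^2.
$$
Let $f(\theta)\ge0$ and $\Phi(r)\ge0$ with $\Phi(0)=0$. Since $\rho(\tau_i)>0$ $\nu$-a.e.\ on $\{\tau_i>0\}$, the Cauchy--Schwarz inequality and \eqref{mu} give (with $0/0=0$)
\begin{equation}
\label{CS}
\Big(\int f\sum_i\Phi(\tau_i)d\nu\Big)^2\le\int f^2e\,d\nu\int_{\{f>0\}}\sum_i\frac{\Phi(\tau_i)^2}{\rho(\tau_i)}d\nu\le\|\Phi\|_2^2\int f^2e\,d\nu.
\end{equation}
The measure $A\mapsto\sum_i\int\one_A(\tau_i)e\,d\nu$ on $(0,T]$ is finite and absolutely continuous. Let $w$ be its density plus $1$.

For a matrix $M$ with singular values $s_1\ge s_2\ge\cdots$, put
$$
\|M\|:=s_1,\qquad\|M\|_{\cS_r}:=\Big(\sum_ks_k^r\Big)^{1/r},\qquad\|M\|_{[N]}:=s_1+\dots+s_N.
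$$
These are norms for $r\ge 1$. By H\"older's inequality,
\begin{equation}
\label{kyfan}
\|M\|_{[N]}\le(N\wedge\operatorname{rank}M)^{1-1/p}\|M\|_{\cS_p}.
\end{equation}

We will use two known martingale inequalities.

\smallskip

(G) \textit{The Garsia--Neveu lemma} \cite[VI.99]{DM}. Let $A$ be a predictable increasing process, in discrete or continuous time, with $A_0=0$. If $\E[A_\infty-A_t\mid\mathcal F_t]\le\E[Y\mid\mathcal F_t]$ for all $t$, then $\|A_\infty\|_{L^q}\le q\|Y\|_{L^q}$.

\smallskip

(PX) \textit{The Pisier--Xu inequality} \cite[Theorem 2.1]{PX}. Let $M=(M_{ab})$ be the terminal value of a matrix of continuous $L^p$-bounded martingales starting at $0$. Define its row and column brackets by $B^{\rm r}_{aa'}=\sum_b[M_{ab},M_{a'b}]_\infty$ and $B^{\rm c}_{bb'}=\sum_a[M_{ab},M_{ab'}]_\infty$. Then
$$
\E\|M\|_{\cS_p}^p\le C_p\big(\E\|B^{\rm r}\|_{\cS_q}^q+\E\|B^{\rm c}\|_{\cS_q}^q\big),
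$$
where $C_p$ does not depend on the size of $M$. In \cite{PX} time is discrete; one passes to brackets by refining partitions.

\subsection{Discretization}
\label{disc}
Fix an integer $J\ge1$ and an interval $(t_0,t_1]\subset(0,T]$ with
$$
\Lambda:=\int_{t_0}^{t_1}w\,dr\le1.
$$
Put $\Theta:=\{\theta:t_0<\tau_0\le t_1,\ e\le2^J\}$, and let $\alpha(dr):=(w\wedge4^J)dr$ on $(t_0,t_1]$. On $\Theta$ we have $e\le2^J$ and $\rho(\tau_i)\le2^J$ for all $i$. Therefore
\begin{equation}
\label{dom}
\sum_{i=0}^m\int_\Theta\one_A(\tau_i)\,e\,d\nu\le\alpha(A),\quad A\subset(t_0,t_1].
\end{equation}

Let $\cD_j$ be the partition of $(t_0,t_1]$ into $2^j$ left-open intervals of equal $\alpha$-measure. Denote the intervals of $\cD_J$ by $Q_k=(r_{k-1},r_k]$, $1\le k\le2^J$. Since $1\le w\wedge4^J\le4^J$,
\begin{equation}
\label{mesh}
8^{-J}(t_1-t_0)\le|Q_k|\le2^{-J}.
\end{equation}

Let $\cV$ be the space of continuous real functions on $[0,t_1]$ that vanish on $[0,t_0]$ and are affine on each $Q_k$. We use its Faber--Schauder basis $(g_c)$, indexed by the disjoint union $\cC$ of the \textit{levels} $\cC_0,\dots,\cC_J$. Level $\cC_0$ consists of $c=(t_0,t_1]$, with $g_c(r)=(r-t_0)^+/|c|$. For $j\ge1$, level $\cC_j$ is a copy of $\cD_{j-1}$. An interval $c\in\cC_j$ is split by a point $r_c$ into two intervals of $\cD_j$; the function $g_c$ is affine on both, vanishes outside $c$, and $g_c(r_c)=1$. Note that $\#\cC_j\le2^j$ and $\alpha(c)\le2\Lambda2^{-j}$ for $c\in\cC_j$.

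We identify $g\in\cV^d$ with its vector of coefficients, and write $|g|$ for the Euclidean norm of this vector. For $c\notin\cC_0$, the coefficient of $g_c$ is $g(r_c)$ minus a convex combination of the values of $g$ at the ends of $c$. For $c\in\cC_0$ it is $g(t_1)$. In both cases it equals
$$
\sum_ka_{c,k}\big(g(r_k)-g(r_{k-1})\big),\quad\text{where }|a_{c,k}|\le1,\text{ and }a_{c,k}=0\text{ unless }Q_k\subset c.
$$
Since each point of $(t_0,t_1]$ lies in one interval of each level,
\begin{equation}
\label{norms}
\begin{gathered}
\sup_r|g(r)|\le\sqrt{J+1}\,|g|,\qquad|g|\le\sqrt{J+1}\sum_k|g(r_k)-g(r_{k-1})|,\\
|g|^2\le4(J+1)\sum_k|g(r_k)|^2.
\end{gathered}
\end{equation}

For a path $\omega$, define $F(\omega)\in\cV^d$ by
\begin{equation}
\label{F}
F(\omega)(r_k):=\int_{\Theta\cap\{\tau_0\le r_{k-1}\}}b(\theta,\omega_\theta)d\nu,\quad k\ge1.
\end{equation}
Its coefficients are $F_I(\omega)=\int a_I(\theta)b(\theta,\omega_\theta)d\nu$, $I\in\cC$. Here $a_I(\theta):=a_{I,k+1}$ if $\theta\in\Theta$ and $\tau_0\in Q_k$ with $k<2^J$, and $a_I(\theta):=0$ otherwise. All $Q_k$ have the same $\alpha$-measure, so by \eqref{dom}
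\begin{equation}
\label{aI}
\text{the sets }\{a_I\ne0\},\ I\in\cC_j,\text{ are disjoint, and }\int_{\{a_I\ne0\}}e\,d\nu\le2\Lambda2^{-j}.
\end{equation}

If $b$ is smooth, let $K(\omega):\cV^d\to\cV^d$ be the derivative at $g=0$ of $g\mapsto F(\omega+g)$. We call an operator $M$ on $\cV^d$ \textit{causal} if $(Mg)(r_k)$ depends only on the values $g(r_l)$, $l<k$. Causal operators form a linear space, and each of them is nilpotent. Because of the lag of one step in \eqref{F}, $K(\omega)$ is causal.

\medskip

The two parts of an interval $c$ can have very different lengths. The following functions keep track of this. For $c\in\cC_0$ put $h_c:=|c|^{-1/2}\one_c$. For other $c$, let $\ell_c$ be the length of the shorter part, and put
$$
h_c(r):=\big(\ell_c\vee|r-r_c|\big)^{-1/2}\one_c(r),\quad\text{so that}\quad\|h_c\|_2^2\le2+\log\frac{|c|}{\ell_c}.
$$
Then
\begin{equation}
\label{holder}
|g_c(r)-g_c(r')|^2\le h_c(r)^2|r-r'|,\quad r\in c,\ r'\in[0,t_1].
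\end{equation}
Indeed, recall that $0\le g_c\le1$. If $c\in\cC_0$ or $|r-r_c|\le\ell_c$, use the Lipschitz constant of $g_c$. Otherwise, either $|r-r'|\ge|r-r_c|$ and the right side is at least $1$, or $r'$ is on the same side of $r_c$ as $r$, where the slope of $g_c$ is at most $|r-r_c|^{-1}$ in absolute value.

Next, put $\zeta(r):=\sum_{c\in\cC}\|h_c\|_2^2\one_c(r)$. We claim that
\begin{equation}
\label{zeta}
\int\zeta^qd\alpha\le CJ^q\Lambda
\end{equation}
with an absolute constant $C$. Choose $r$ according to the normalized measure $\alpha$, and let $c_j\in\cD_j$ contain $r$. Given $c_{j-1}$, the interval $c_j$ is either of its two parts with probability $\frac12$. So, with $V_j:=\log(|c_{j-1}|/|c_j|)\ge0$,
$$
\zeta(r)\le1+2J+2\sum_{j=1}^J\E[V_j\mid c_{j-1}].
$$
By \eqref{mesh}, $\sum_jV_j\le J\log8$. Now (G) gives \eqref{zeta}.

Finally, put
$$
n_c(\theta):=\sum_{i=0}^m\one_c(\tau_i),\qquad H_c(\theta):=\sum_{i=0}^mh_c(\tau_i).
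$$
We have $\sum_{c\in\cC_j}n_c\le m+1$ and, by \eqref{dom}, $\int_\Theta n_ce\,d\nu\le2\Lambda2^{-j}$ for $c\in\cC_j$.

\subsection{Some estimates}
In this subsection the constants $C$ depend only on $d$, $m$ and $p$.

Let $\Delta$ be the Dirichlet Laplacian on $(0,\infty)$. The operator $R_s:=(1-s\Delta)^{-1}$, $s>0$, has kernel
$$
R_s(r,y)=\frac1{2\sqrt s}\big(e^{-|r-y|/\sqrt s}-e^{-(r+y)/\sqrt s}\big).
$$
We have $\int_0^sR_v^2\,dv=sR_s$, and $sR_s(r,r')\to r\wedge r'$ as $s\to\infty$. So we can realize the Brownian motion as
$$
W_r=\int_0^\infty\!\!\int_0^\infty R_s(r,y)\,\xi(ds,dy),
$$
where $\xi$ is an $\R^d$-valued white noise on $(0,\infty)^2$. Let $\cG_s$ be generated by the restriction of $\xi$ to $(s,\infty)\times(0,\infty)$. The stochastic integrals below are It\^o integrals in this filtration, with $s$ running from $\infty$ down to $0$.

Fix a coordinate vector $\mathsf v\in\R^d$. For $\theta\in\Theta$ and a function $f(z_0,\dots,z_m)$ on $(\R^d)^{m+1}$, write
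$$
\partial_cf:=\sum_ig_c(\tau_i)\,\mathsf v\cdot\nabla_if,\qquad\nabla_i:=\nabla_{z_i}.
$$

\begin{proposition}
\label{prop1}
Let $\theta\in\Theta$, and let $f$ be real and smooth with $\|f(W_\theta)\|_{L^p}\le2$. Then
$$
\partial_cf(W_\theta)=\E\partial_cf(W_\theta)+\int\langle\Xi_c(s),\xi(ds)\rangle,\quad c\in\cC,
$$
where the $\Xi_c$ are adapted processes with values in $L^2((0,\infty),\R^d)$. Moreover, there is a process $G_s\ge0$, the same for all $c$, such that

\smallskip

{\rm(\textit{i})} $G:=\big(\int_0^\infty G_s^2ds\big)^{1/2}$ satisfies $\|G\|_{L^p}\le4$;

\smallskip

{\rm(\textit{ii})} $|\E\partial_cf(W_\theta)|\le CH_c$;

\smallskip

{\rm(\textit{iii})} for all $s>0$ and all $\psi$ with $\|\psi\|_2=1$,
$$
|\langle\Xi_c(s),\psi\rangle|\le C\big(s^{-1/4}n_c+H_c\big)\,G_s\,\min\Big\{1,\sum_i\Phi(\tau_i)\Big\},
$$
where $\Phi\ge0$ depends only on $s$ and $\psi$, $\Phi(0)=0$ and $\|\Phi\|_2^2\le2\sqrt s$.
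\end{proposition}

\begin{proof}
For a positive semidefinite matrix $\Sigma$ of size $m+1$, let $P_\Sigma$ be convolution with the centered Gaussian law of covariance $\Sigma\otimes I_d$. Put
$$
\Sigma_s:=\big(sR_s(\tau_i,\tau_j)\big)_{i,j},\qquad Y_s:=\E[W_\theta\mid\cG_s].
$$
The vector $W_\theta-Y_s$ is independent of $\cG_s$ and has covariance $\Sigma_s\otimes I_d$. It\^o's formula for the martingale $P_{\Sigma_s}\partial_cf(Y_s)$ gives the stated representation, with
$$
\Xi_c(s)=\sum_iR_s(\tau_i,\cdot)\,\nabla_i\partial_cP_{\Sigma_s}f(Y_s).
$$

1.~Put $f_s:=P_{\Sigma_s/2}f$ and
$$
\Gamma_s:=\Big\|\sum_iR_s(\tau_i,\cdot)\nabla_if_s\Big\|_2^2=\sum_{i,j}\dot\Sigma_s^{ij}\,\nabla_if_s\cdot\nabla_jf_s,\qquad G_s^2:=P_{\Sigma_s/2}\Gamma_s(Y_s).
$$
For $s<s_0$, differentiation gives the energy identity
$$
\frac d{ds}P_{\Sigma_{s_0}-\Sigma_s/2}(f_s^2)=-\frac12P_{\Sigma_{s_0}-\Sigma_s/2}\Gamma_s.
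$$
On the other hand, $\E[G_s^2\mid\cG_{s_0}]=P_{\Sigma_{s_0}-\Sigma_s/2}\Gamma_s(Y_{s_0})$. Hence
$$
\E\Big[\int_0^{s_0}G_s^2ds\Bigm|\cG_{s_0}\Big]\le2P_{\Sigma_{s_0}}(f^2)(Y_{s_0})=2\,\E[f(W_\theta)^2\mid\cG_{s_0}].
$$
By (G), $\|G^2\|_{L^q}\le2q\|f(W_\theta)\|_{L^p}^2\le16$. This is (\textit{i}).

\medskip

2.~If $n_c=0$, then $\partial_c=0$ and there is nothing more to prove. Let $n_c\ge1$. Let $l$ be the piecewise affine function that agrees with $g_c$ at $0,\tau_0,\dots,\tau_m$ and is constant to the right of $\tau_0$. Every interval between consecutive nodes on which $l$ is not constant has an endpoint $\tau_i\in c$. So \eqref{holder} gives $\|l'\|_2^2\le2H_c^2$.

Choose a smooth cutoff $\chi$ that equals $1$ at each positive $\tau_i$, vanishes at distance more than $\sqrt s$ from these points, and satisfies $|\chi^{(k)}|\le Cs^{-k/2}$ for $k=0,1,2$. Then $\chi l$ vanishes at $0$, agrees with $g_c$ at all $\tau_i$, and
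$$
\mathcal E:=\|(\chi l)'\|_2^2+s^{-1}\|\chi l\|_2^2\le C(s^{-1/2}+H_c^2).
$$
The reproducing kernel of this quadratic form on $W^{1,2}_0(0,\infty)$ is $sR_s$. Thus $(\sum_i\lambda_ig_c(\tau_i))^2\le\mathcal E\,\lambda\cdot\Sigma_s\lambda$ for all $\lambda\in\R^{m+1}$. This means that $(g_c(\tau_i))_i=\Sigma_s^{1/2}z$ for some $z$ with $|z|^2\le\mathcal E$. Gaussian integration by parts and the Cauchy--Schwarz inequality now give, for bounded $\Psi$,
\begin{equation}
\label{ibp}
|\partial_cP_{\Sigma_s/2}\Psi|^2\le2\mathcal E\,P_{\Sigma_s/2}(\Psi^2).
\end{equation}
The same argument with the form $\|l'\|_2^2$, whose reproducing kernel is $r\wedge r'$, gives $|\E\partial_cf(W_\theta)|\le\|l'\|_2\|f(W_\theta)\|_{L^2}$. This is (\textit{ii}).

\medskip

3.~Let $\varphi:=R_s\psi$ and $\Psi:=\sum_i\varphi(\tau_i)\cdot\nabla_if_s$. Then
$$
\langle\Xi_c(s),\psi\rangle=\partial_cP_{\Sigma_s/2}\Psi(Y_s).
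$$
If $R_s\tilde\psi$ agrees with $\varphi$ at all $\tau_i$, then $\Psi=\langle\tilde\psi,\sum_iR_s(\tau_i,\cdot)\nabla_if_s\rangle$, and so $\Psi^2\le\|\tilde\psi\|_2^2\,\Gamma_s$. By \eqref{ibp},
$$
|\langle\Xi_c(s),\psi\rangle|\le\sqrt{2\mathcal E}\,G_s\|\tilde\psi\|_2.
$$
One admissible choice is $\tilde\psi=\psi$. Another is $\tilde\psi=(1-s\Delta)(\chi\varphi)$, for which $\|\tilde\psi\|_2\le C\sum_i\Phi(\tau_i)$, where $\Phi(0):=0$ and
$$
\Phi(r)^2:=\int_{\{y>0:\,|y-r|\le\sqrt s\}}\big(|\varphi|^2+s|\varphi'|^2+s^2|\varphi''|^2\big)dy,\quad r>0.
$$
Since $\|\varphi\|_2^2+2s\|\varphi'\|_2^2+s^2\|\varphi''\|_2^2=\|\psi\|_2^2=1$, we have $\|\Phi\|_2^2\le2\sqrt s$. This proves (\textit{iii}).
\end{proof}

\begin{proposition}
\label{prop2}
Let $b$ be any smooth function with $\|b(\theta,W_\theta)\|_{L^p}\le2$ for all $\theta$. Then, for every $N\ge1$,
$$
\big\|\,\|K(W)\|_{[N]}\big\|_{L^p}\le C\sqrt{J\Lambda N}.
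$$
\end{proposition}

\begin{proof}
By the triangle inequality, it is enough to treat one component $f$ of $b$ and one direction $\mathsf v$, that is, the matrix
$$
K_{Ic}=\int a_I(\theta)\,\partial_cf(\theta,W_\theta)\,d\nu,\quad I,c\in\cC.
$$
We will write it as a sum of submatrices (extended by zero), at most three for each $l=0,\dots,J$. Each submatrix $M$ attached to $l$ will satisfy
\begin{equation}
\label{goal}
\operatorname{rank}M\le2^l,\qquad\E\|M\|_{\cS_p}^p\le C(J\Lambda)^q\,2^{-l(q-1)}.
\end{equation}
This suffices. Indeed, by \eqref{kyfan}, and since $p>2$,
$$
\big\|\,\|K\|_{[N]}\big\|_{L^p}\le C\sqrt{J\Lambda}\sum_{l\ge0}(N\wedge2^l)^{1-\frac1p}\,2^{-l(\frac12-\frac1p)}\le C\sqrt{J\Lambda N}.
$$

Apply Proposition \ref{prop1} for each $\theta$. The explicit formulas show that $\Xi_c$ and $G_s$ are jointly measurable, and $\int\|\Xi_c(s)\|_2^2ds$ is bounded because $b$ is smooth. By the stochastic Fubini theorem, $K=K'+K''$, where
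$$
K'_{Ic}:=\int\langle\Xi'_{Ic}(s),\xi(ds)\rangle,\qquad K''_{Ic}:=\E K_{Ic}+\int\langle\Xi''_{Ic}(s),\xi(ds)\rangle,
$$
$$
\Xi'_{Ic}(s):=\int_{\{H_c\le s^{-1/4}\}}a_I\,\Xi_c(s)\,d\nu,\qquad\Xi''_{Ic}(s):=\int_{\{H_c>s^{-1/4}\}}a_I\,\Xi_c(s)\,d\nu.
$$

1.~\textit{The matrix $K'$.} Fix two levels $k,j$, and let $y\in\R^{\cC_k}$, $z\in\R^{\cC_j}$. For $\|\psi\|_2=1$, Proposition \ref{prop1}(\textit{iii}) gives
$$
\Big|\sum_{I,c}y_Iz_c\langle\Xi'_{Ic}(s),\psi\rangle\Big|\le Cs^{-1/4}\int\Big(\sum_I|y_Ia_I|\Big)\Big(\sum_c|z_c|n_c\Big)G_s\sum_i\Phi(\tau_i)\,d\nu.
$$
We apply \eqref{CS}. The factor $\|\Phi\|_2\le\sqrt2s^{1/4}$ cancels $s^{-1/4}$. Taking the supremum over $\psi$, squaring and integrating in $s$, we get
\begin{equation}
\label{bil}
\int_0^\infty\Big\|\sum_{I,c}y_Iz_c\,\Xi'_{Ic}(s)\Big\|_2^2ds\le C\int\Big(\sum_Iy_I^2a_I^2\Big)\Big(\sum_cz_c^2n_c\Big)G^2e\,d\nu.
\end{equation}
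Here we used that the $a_I$ have disjoint supports and that $\sum_cn_c\le m+1$.

Let $B^{\rm r}_{kj}$, $B^{\rm c}_{kj}$ be the brackets of the block $\cC_k\times\cC_j$ of $K'$. Sum \eqref{bil} over the coordinate vectors $z$ with $y$ fixed, and then do the same with the roles exchanged. In the sense of quadratic forms, this yields
$$
0\le B^{\rm r}_{kj}\le C\operatorname{diag}\Big(\int a_I^2G^2e\,d\nu\Big)_{I\in\cC_k},\quad0\le B^{\rm c}_{kj}\le C\operatorname{diag}\Big(\int_\Theta n_cG^2e\,d\nu\Big)_{c\in\cC_j}.
$$
By Minkowski's inequality, Proposition \ref{prop1}(\textit{i}), \eqref{aI} and \eqref{dom}, the diagonal entries have $L^q$ norms at most $C\Lambda2^{-k}$ and $C\Lambda2^{-j}$, respectively. Therefore
\begin{equation}
\label{brackets}
\E\|B^{\rm r}_{kj}\|_{\cS_q}^q\le C\Lambda^q2^{-k(q-1)},\qquad\E\|B^{\rm c}_{kj}\|_{\cS_q}^q\le C\Lambda^q2^{-j(q-1)}.
\end{equation}

Now let $M$ be the submatrix of $K'$ with rows of level $l$ and columns of levels $j\ge l$. Its rank is at most $2^l$. Its row bracket is $\sum_{j\ge l}B^{\rm r}_{lj}$. Its column bracket is positive semidefinite, with diagonal blocks $B^{\rm c}_{lj}$, $j\ge l$. The $\cS_q$ norm of such a matrix is at most the sum of the $\cS_q$ norms of its diagonal blocks. (Write it as $A^*A$ with $A=(A_l,\dots,A_J)$, and pass to $AA^*=\sum_jA_jA_j^*$.) Each sum has at most $J+1$ terms, so \eqref{brackets} and (PX) give \eqref{goal}.

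The same argument, transposed, applies to the submatrix with columns of level $l$ and rows of levels $k>l$. These submatrices exhaust $K'$.

\medskip

2.~\textit{The matrix $K''$.} On $\{H_c>s^{-1/4}\}$, Proposition \ref{prop1}(\textit{iii}) gives $\|\Xi_c(s)\|_2\le CH_cG_s$. By Minkowski's inequality,
$$
\Big(\int_0^\infty\|\Xi''_{Ic}(s)\|_2^2ds\Big)^{1/2}\le C\int|a_I|H_cG\,d\nu.
$$
Using the Burkholder--Davis--Gundy inequality, Proposition \ref{prop1}(\textit{i}), (\textit{ii}), and then the first inequality in \eqref{CS}, we obtain
$$
\|K''_{Ic}\|_{L^p}^2\le C\Big(\int|a_I|H_c\,d\nu\Big)^2\le C\eta_{Ic}\int a_I^2n_ce\,d\nu,\quad\eta_{Ic}:=\int_{\{a_I\ne0\}}\sum_i\frac{h_c(\tau_i)^2}{\rho(\tau_i)}d\nu.
$$

Let $M$ be the submatrix of $K''$ with rows of level $l$ and all columns. Since $\sum_{I\in\cC_l}\eta_{Ic}\le\|h_c\|_2^2$, for $y\in\R^{\cC_l}$ we have
$$
\sum_c\Big(\sum_Iy_IK''_{Ic}\Big)^2\le\sum_Iy_I^2\delta_I,\qquad\delta_I:=\sum_c\|h_c\|_2^2\,\frac{(K''_{Ic})^2}{\eta_{Ic}}.
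$$
(If $\eta_{Ic}=0$, then $K''_{Ic}=0$ and the term is omitted.) That is, $MM^*\le\operatorname{diag}(\delta_I)$. Moreover,
$$
\|\delta_I\|_{L^q}\le C\int a_I^2\sum_i\zeta(\tau_i)\,e\,d\nu.
$$
By H\"older's inequality, \eqref{aI}, \eqref{dom} and \eqref{zeta},
$$
\E\|M\|_{\cS_p}^p\le\sum_{I\in\cC_l}\E\delta_I^q\le C(\Lambda2^{-l})^{q-1}\int\zeta^qd\alpha\le C(J\Lambda)^q2^{-l(q-1)}.
$$
This is \eqref{goal}.
\end{proof}

\begin{proposition}
\label{prop3}
Let $M$ be a nilpotent matrix with $\|M\|_{[N]}\le N/4$. Then $\|(1-M)^{-1}\|\le2\exp(3N)$.
\end{proposition}

\begin{proof}
Separating the $N$ largest singular values, we write $M=M_1+M_2$ with $\|M_1\|_{\cS_1}\le N/4$ and $\|M_2\|\le1/4$. For complex $|z|\le2$,
$$
1-zM=(1-zM_2)(1-A(z)),\quad A(z):=z(1-zM_2)^{-1}M_1,\quad\|A(z)\|_{\cS_1}\le N.
$$
Since $s_k(1-A)\le1+s_k(A)$, the product of any subfamily of the singular values of $1-A(z)$ is at most $\exp N$. So $\phi(z):=\det(1-A(z))$ satisfies
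$$
|\phi(z)|\le\exp N,\qquad|\phi(z)|\,\|(1-A(z))^{-1}\|\le\exp N.
$$
The function $\phi$ is holomorphic, $\phi(0)=1$, and $\phi$ has no zeros because $M$ is nilpotent. Harnack's inequality for the nonnegative harmonic function $N-\log|\phi|$ in the disc $|z|<2$ gives $N-\log|\phi(1)|\le3N$. Hence $\|(1-A(1))^{-1}\|\le\exp(3N)$. It remains to note that $\|(1-M_2)^{-1}\|\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $X$, $X'$ be two solutions on the same filtered space with the same Brownian motion, and let $v$, $v'$ be their drifts. Fix $B>0$ and put
$$
\Omega_B:=\Big\{\int_0^T(|v_t|^2+|v'_t|^2)dt<B\Big\}.
$$
It suffices to show that $X=X'$ a.s.\ on $\Omega_B$.

We switch off both drifts at the first time when $\int_0^t(|v_s|^2+|v_s'|^2)ds$ reaches $B$, and keep the same notation. This changes nothing on $\Omega_B$. Now $X^\lambda:=\lambda X+(1-\lambda)X'$, $0\le\lambda\le1$, is a Brownian motion with an adapted drift whose squared $L^2(0,T)$ norm is at most $B$. By Girsanov's theorem and H\"older's inequality, for every Borel functional $\Psi$,
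\begin{equation}
\label{girsanov}
\|\Psi(X^\lambda)\|_{L^{p_1}}\le C(B,p_1,p_2)\|\Psi(W)\|_{L^{p_2}},\quad1\le p_1<p_2.
\end{equation}
In particular, the identity in \eqref{normal} holds a.s.\ for $\omega=X$ and $\omega=X'$.

Fix $p_1\in(2,p)$ and put $D:=X-X'$. Take an interval $(t_0,t_1]$ as in Section \ref{disc}, with $320\,dL\Lambda\le1$, and let
$$
\Omega_0:=\Omega_B\cap\{D=0\text{ on }[0,t_0]\}.
$$
We will prove that
\begin{equation}
\label{window}
\PP\big(\Omega_0\cap\{D\not\equiv0\text{ on }[t_0,t_1]\}\big)\le C\Lambda^{p_1/2}.
\end{equation}
From now on $C$ may depend also on $B$, $L$, $p_1$ and $\|\rho\|_2$, but not on $J$ or on the interval.

For a path $\omega$, let $\bar\omega$ be the path that equals $\omega$ on $[0,t_0]$ and at the points $r_k$, and is affine on each $Q_k$. On $\Omega_0$ we have $\bar D\in\cV^d$. We write $Y\approx Y'$ if on $\Omega_0$ the norm $|Y-Y'|$ is bounded by a random variable of expectation at most $C\sqrt J2^{-J/2}$.

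\medskip

1) \textit{The discrete equation.} Let $\hat D\in\cV^d$ take the value $D(r_{k-1})$ at $r_k$, $k\ge1$. By \eqref{mesh},
$$
\sum_k|D(r_k)-D(r_{k-1})|^2\le2B\,2^{-J}.
$$
So $\bar D\approx\hat D$ by the last inequality in \eqref{norms}.

Let $Z\in\cV^d$ have increment $0$ over $Q_1$, and increment
$$
Z_k:=\int_{Q_{k-1}}(\gamma_t(X)-\gamma_t(X'))dt
$$
over $Q_k$, $k\ge2$. By \eqref{sde}, on $\Omega_0$ the vector $\hat D$ differs from $F(X)-F(X')+Z$ only by the contribution of the set $\{e>2^J\}$. By \eqref{normal},
$$
\Big\|\int_{\{e>2^J\}}|b(\theta,W_\theta)|d\nu\Big\|_{L^2}\le\nu(e>2^J)\le2^{-J}\|\rho\|_2^2.
$$
Using \eqref{girsanov} and the second inequality in \eqref{norms}, we get
\begin{equation}
\label{step1}
\bar D\approx F(X)-F(X')+Z.
\end{equation}

2) \textit{The Lipschitz term.} For $k\ge2$, let $l(k)\le k-1$ maximize $|D(r_l)|$ over $l\le k-1$. Then
$$
|Z_k|\le L|Q_{k-1}|\big(|D(r_{l(k)})|+\sqrt{2B}\,2^{-J/2}\big).
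$$
So we can write $Z_k=A_kD(r_{l(k)})+\varepsilon_k$, with $d\times d$ matrices $A_k$ such that $\|A_k\|\le L|Q_{k-1}|$, and with $|\varepsilon_k|\le C|Q_{k-1}|2^{-J/2}$. Let $M_\gamma g$ be the element of $\cV^d$ with increments $0$ over $Q_1$ and $A_kg(r_{l(k)})$ over $Q_k$, $k\ge2$. The operator $M_\gamma$ is causal, and $Z\approx M_\gamma\bar D$ by \eqref{norms}. Again by \eqref{norms}, the $k$-th increment contributes to $M_\gamma$ an operator of rank at most $d$ and norm at most $(J+1)\|A_k\|$. Hence
\begin{equation}
\label{Mgamma}
\|M_\gamma\|_{\cS_1}\le dL(J+1)\Lambda.
\end{equation}

3) \textit{Smoothing.} Smooth functions are dense in $L^p$ of the finite measure $\nu(d\theta)\PP(W_\theta\in dz)$. Choose a smooth $\tilde b$ with
$$
\int\|(\tilde b-b)(\theta,W_\theta)\|_{L^p}\,d\nu\le2^{-J}.
$$
Set $\tilde b(\theta,\cdot):=0$ for those $\theta$ for which $\|\tilde b(\theta,W_\theta)\|_{L^p}>2$. By \eqref{normal}, this does not increase the integral above. Let $\tilde F$ and $\tilde K$ correspond to $\tilde b$. Then
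$$
\|F(W)-\tilde F(W)\|_{L^2}\le\sqrt{J+1}\,2^{-J}.
$$

On $[0,t_1]$, the process $W^\circ:=W-\bar W$ is independent of $\bar W$ and consists of independent Brownian bridges on the intervals $Q_k$. For a fixed path $\omega$, put
$$
F^\circ(\omega):=\E\tilde F(\bar\omega+W^\circ),\qquad K^\circ(\omega):=\E\tilde K(\bar\omega+W^\circ).
$$
Let $W^k$ be obtained from $W$ by resampling the bridge on $Q_k$. This changes $W_\theta$ only if some $\tau_i$ lies in $Q_k$. Therefore
$$
\sum_{I\in\cC_j}\|\tilde F_I(W)-\tilde F_I(W^k)\|_{L^2}\le4\mu(Q_k),\quad0\le j\le J.
$$
We apply the Efron--Stein inequality conditionally on $\bar W$. Since $\mu(Q_k)^2\le|Q_k|\int_{Q_k}\rho^2dr$, it gives
$$
\E|\tilde F(W)-F^\circ(W)|^2\le8(J+1)\sum_k\mu(Q_k)^2\le8(J+1)2^{-J}\|\rho\|_2^2.
$$
By \eqref{girsanov}, $F(X)\approx F^\circ(X)$ and $F(X')\approx F^\circ(X')$.

\medskip

4) \textit{Linearization.} On $\Omega_0$,
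$$
F^\circ(X)-F^\circ(X')=M_\beta\bar D,\qquad M_\beta:=\int_0^1K^\circ(X^\lambda)d\lambda.
$$
The operator $M_\beta$ is causal, so $M:=M_\beta+M_\gamma$ is nilpotent. Together with \eqref{step1} and steps 2) and 3), we obtain
\begin{equation}
\label{linear}
(1-M)\bar D\approx0.
\end{equation}

Put $N:=\lceil J/20\rceil$. By \eqref{Mgamma} and the restriction on $\Lambda$, $\|M_\gamma\|_{[N]}\le N/8$. Further, $K^\circ(W)=\E[\tilde K(W)\mid\bar W]$. So Minkowski's inequality, \eqref{girsanov}, Jensen's inequality and Proposition \ref{prop2} give
$$
\big\|\,\|M_\beta\|_{[N]}\big\|_{L^{p_1}}\le C\big\|\,\|\tilde K(W)\|_{[N]}\big\|_{L^p}\le C\sqrt{J\Lambda N}\le CN\sqrt\Lambda.
$$
Thus $\PP(\|M_\beta\|_{[N]}>N/8)\le C\Lambda^{p_1/2}$. On the part of $\Omega_0$ where $\|M_\beta\|_{[N]}\le N/8$, Proposition \ref{prop3} and \eqref{norms} yield
$$
\sup_{t\le t_1}|D_t|\le2\sqrt{J+1}\exp(3N)\,|(1-M)\bar D|+\sqrt{2B}\,2^{-J/2}.
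$$
By \eqref{linear} and Markov's inequality, for every $\varepsilon>0$,
$$
\PP\Big(\Omega_0\cap\Big\{\sup_{t\le t_1}|D_t|>\varepsilon\Big\}\Big)\le C\Lambda^{p_1/2}+\frac C\varepsilon J\exp\Big(\frac{3J}{20}\Big)2^{-J/2}.
$$
The left side does not depend on $J$, and $\frac3{20}<\frac12\log2$. Letting $J\to\infty$ and then $\varepsilon\to0$, we get \eqref{window}.

\medskip

5) Split $(0,T]$ into $n$ intervals, on each of which $w$ has integral $\Lambda=\frac1n\int_0^Tw\,dr$. If $D\not\equiv0$, there is a first of these intervals on which $D$ does not vanish identically. For large $n$, \eqref{window} therefore gives
$$
\PP(\Omega_B\cap\{D\not\equiv0\})\le Cn\Big(\frac1n\int_0^Tw\,dr\Big)^{p_1/2}.
$$
Since $p_1>2$, the right side tends to $0$ as $n\to\infty$. This proves pathwise uniqueness.

The conditions defining a solution are almost sure constraints on the pair $(X,W)$. So the Yamada--Watanabe theorem (see \cite{Ku} for a version with general constraints) shows that every solution is strong. Finally, if the original function $b$ is bounded, then $|\beta_t(\omega)+\gamma_t(\omega)|\le C(1+\sup_{s\le t}|\omega_s|)$. In this case a solution exists by Girsanov's theorem and Bene\v s' criterion \cite[Cor.\,3.5.16]{KS}. \hfill\qed

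\begin{remark}
Equation \eqref{sde} was used only path by path on $\Omega_0$, while \eqref{girsanov} holds whatever the form of the drifts. So the proof also works if the equation is known to hold only on some event, with which we intersect $\Omega_B$. Suppose that the delays are as in Example \ref{ex1} and that $b$ is bounded on bounded sets of its space variables, uniformly in $(t,u)$. Cutting $b$ off outside a large set, and taking the event that both paths stay in a ball, we again obtain pathwise uniqueness. In particular, it holds for \eqref{polymer} with every locally bounded Borel $f$.
\end{remark}

\section{Proof of Theorem \ref{thm2}}

As in Tsirelson's example \cite{T}, the drift acts on a sequence of intervals accumulating at $0$. Here the delayed time keeps moving, and we show that small differences are nevertheless amplified.

Let $n\ge1$ and $\varepsilon\in(0,1)$ be constants to be chosen. Put $t_k:=2^{-k}$ and, for $k\ge2$, $S_k:=[3t_k,4t_k]$. For $t\in S_k$ define
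$$
b(t,z):=\sin\frac{nz}{t_k},\qquad\tau(t):=\frac52t_k+\varepsilon t_k(t-3t_k).
$$
Put $b:=0$ for other $t$. Extend $\tau$ affinely between the intervals $S_k$, and put $\tau(0):=0$. The slopes of the connecting pieces lie in $[1,\frac54]$. Thus $\tau$ is Lipschitz and strictly increasing, $\tau(t)\le t$, and $\tau(S_k)\subset[\frac52t_k,3t_k]$.

The occupation density equals $(\varepsilon t_k)^{-1}$ on $\tau(S_k)$, an interval of length $\varepsilon t_k^2$, and is at most $1$ elsewhere. Summing a geometric series, we get $|\{\rho_\tau>\lambda\}|\le2\varepsilon^{-1}\lambda^{-2}$ for all $\lambda>0$.

\medskip

1) Let $X$ be a solution of \eqref{sde_bad}, which exists by Girsanov's theorem. Fix $l\ge2$. Let $X^l:=X+t_l/n$ on $[0,2t_l]$, and let $X^l$ solve $dX^l_t=b(t,X^l_{\tau(t)})dt+dW_t$ afterwards. This defines an adapted process, since the drift on $S_k$ is determined by the path before $S_k$. Put
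$$
Z_k:=\frac n{t_k}\big(X^l_{2t_k}-X_{2t_k}\big),\quad1\le k\le l,\quad\text{so that }Z_l=1.
$$

Let $2\le k\le l$. There is no drift on $(2t_k,3t_k)$, so $X^l-X$ is constant there. Moreover,
$$
\frac n{t_k}X_{\tau(3t_k+vt_k)}=\frac n{t_k}X_{5t_k/2}+n\sqrt\varepsilon\,\tilde W_v,\quad0\le v\le1,
$$
where $\tilde W$ is a standard Brownian motion independent of $\mathcal F_{5t_k/2}$. Since $4t_k=2t_{k-1}$, the formula for a difference of sines gives
\begin{equation}
\label{recursion}
Z_{k-1}=\frac{Z_k}2+nA\sin\frac{Z_k}2\cos\vartheta,
\end{equation}
where $A\ge0$ and $\vartheta$ are defined by
$$
A\exp(i\vartheta_0)=\int_0^1\exp(in\sqrt\varepsilon\,\tilde W_v)dv,\qquad\vartheta=\vartheta_0+\frac{Z_k}2+\frac n{t_k}X_{5t_k/2}.
$$

2) Given $\mathcal F_{2t_k}$ and $\tilde W$, the angle $\vartheta$ is Gaussian with variance $n^2/(2t_k)\ge1$. So its conditional density modulo $2\pi$ is at most $1$. Also, with an absolute constant $C$,
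$$
\int_0^{2\pi}|z+a\cos v|^{-1/4}dv\le C(|z|+|a|)^{-1/4},\quad z,a\in\R.
$$
This is clear if $|z|\ge2|a|$. Otherwise it follows from the bound $|\{v\in[0,2\pi]:|y+\cos v|<\delta\}|\le C\sqrt\delta$, which is uniform in $y$.

We apply this to \eqref{recursion}. If $|Z_k|\le\pi$, we use $|\sin(Z_k/2)|\ge|Z_k|/\pi$ on the event $\{A\ge\frac12\}$. In all other cases we drop $|a|$. This gives
$$
\E\big[|Z_{k-1}|^{-1/4}\mid\mathcal F_{2t_k}\big]\le C_0\Big(n^{-1/4}+\PP\big(A<\tfrac12\big)\Big)|Z_k|^{-1/4}+C_0
$$
with an absolute constant $C_0$. The law of $A$ depends only on $n\sqrt\varepsilon$, and $A\to1$ in probability as $n\sqrt\varepsilon\to0$. Choose first $n$ large and then $\varepsilon$ small, so that the factor in front of $|Z_k|^{-1/4}$ is at most $\frac12$. By induction $\E|Z_1|^{-1/4}\le1+2C_0$, and hence
\begin{equation}
\label{apart}
\sup_l\E|X^l_1-X_1|^{-1/4}<\infty.
\end{equation}

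3) The processes $X-W$ and $X^l-W$ are $1$-Lipschitz, so the laws of $(X,X^l,W)$ are tight. Let $(X,X',W)$ be a limit point. Independence of the future increments of $W$ from the past of the triple passes to the limit, so $W$ is a Brownian motion in the filtration of the triple. Since $b$ is bounded and continuous in $z$, and $X^l$ satisfies \eqref{sde_bad} up to an error of at most $5t_l$, both $X$ and $X'$ solve \eqref{sde_bad}. By \eqref{apart} and Fatou's lemma, $X_1\ne X'_1$ a.s.

Finally, the law of a solution is unique by Girsanov's theorem, and $W$ is a functional of the solution. So the joint law of a solution and its Brownian motion is unique. If some solution were a measurable function of its Brownian motion, then every solution would be the same function of its own. This would force $X=X'$, a contradiction. \hfill\qed

\end{document}
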